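\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{A Linear-Time Approximation Scheme for Densest Subgraph\\ Below the $1/\varepsilon$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Densest Subgraph Problem (DSG)} asks for a vertex set $S$ of an undirected graph that maximizes $|E[S]|/|S|$. Grigorescu and Taziki recently gave the first $(1-\eps)$-approximation that takes linear time for every fixed $\eps$. On a graph with $n$ vertices and $m$ edges it runs in time $O((n+m)\eps^{-3}\log\frac1\eps)$. Earlier schemes depend linearly on $1/\eps$ at best, and lose logarithmic factors in $n$. We give a Las Vegas $(1-\eps)$-approximation algorithm with expected running time
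\[
O\left(n+\left(m+\frac{m}{\sqrt{\eps\lambda^*}}\right)\log^8\frac1\eps\right),
\]
where $\lambda^*\ge\frac12$ is the optimal density. The exponent of $1/\eps$ thus drops from $3$ to $\frac12$, and the dependence is polylogarithmic once $\lambda^*\ge1/\eps$. The algorithm finds the equilibrium of a nonlinear electrical network by single-edge updates. These are preconditioned by random spanning trees whose average stretch has a bound independent of $n$.

We also give a deterministic combinatorial $(1-\eps)$-approximation algorithm with running time $O(n+m/\eps)$.
\end{abstract}

\section{Introduction}

The \emph{density} of a nonempty vertex set $S$ in an undirected graph $G=(V,E)$ is $|E[S]|/|S|$, where $E[S]$ is the set of edges inside $S$. The \emph{Densest Subgraph Problem (DSG)} is to find a set of maximum density $\lambda^*$. Write $n=|V|$ and $m=|E|$. The problem reduces to maximum flow \cite{goldberg,ggt}, so it can now be solved exactly in time $m^{1+o(1)}$ \cite{chen,hqc}. The overhead hidden in this bound exceeds every power of $\log n$. At the other extreme, greedy peeling gives a $\frac12$-approximation in time $O(n+m)$ \cite{asahiro,charikar}.

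Approximation schemes lie between these two results. Bahmani, Goel, and Munagala \cite{bgm} obtained a $(1-\eps)$-approximation in time $O((n+m)\eps^{-2}\log n)$ by multiplicative weights. Chekuri, Quanrud, and Torres \cite{cqt} obtained $O((n+m)\eps^{-1}\log^2n)$ by blocking flows, which Kowalik \cite{kowalik} had used earlier for the dual orientation problem. Nguyen and Ene \cite{ne} obtained a comparable bound by area convexity. Grigorescu and Taziki \cite{gt} then removed all logarithmic factors in $n$. Their algorithm repeatedly carves away sparse parts of the graph and takes time $O((n+m)\eps^{-3}\log\frac1\eps)$.

None of these schemes has a better dependence on the accuracy than $1/\eps$. The same factor appears in the classical approximation for matching \cite{hk} and in near-linear time approximations for undirected maximum flow \cite{sherman,st}, of which \cite{st} takes time $(m+\sqrt{mn}/\eps)\polylog n$. See \cite{survey} for applications and variants of DSG.

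\subsection{Our Results}

The work above leaves the following question.
\begin{quote}
\textit{How small can the dependence on $\eps$ be in a linear-time approximation scheme for DSG? In particular, can it be smaller than $1/\eps$?}
\end{quote}
Our main theorem shows that it can.

\begin{theorem}\label{thm:main}
For $0<\eps\le\frac12$, there is a randomized algorithm that always returns a $(1-\eps)$-approximate densest subgraph and has expected running time
\[
O\left(n+\left(m+\frac{m}{\sqrt{\eps\lambda^*}}\right)\log^8\frac1\eps\right).
\]
\end{theorem}

Since $\lambda^*\ge\frac12$, this is $O(n+m\eps^{-1/2}\log^8\frac1\eps)$ on every graph. Since $\lambda^*\ge m/n$, the term $m/\sqrt{\eps\lambda^*}$ is also at most $\sqrt{mn/\eps}$. Taking $\eps=\Theta(1/\lambda^*)$ gives a set of density at least $\lambda^*-1$ in expected time $O(n+m\log^8(2+\lambda^*))$. To our knowledge, no earlier algorithm had a sublinear dependence on $1/\eps$ on all graphs, even with $\polylog n$ overhead.

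Our second result is deterministic, like that of \cite{gt}. It is faster than their algorithm by a factor of $\eps^{-2}\log\frac1\eps$, and than that of \cite{cqt} by a factor of $\log^2n$.

\begin{theorem}\label{thm:det}
There is a deterministic $(1-\eps)$-approximation algorithm for DSG with running time $O(n+m/\eps)$.
\end{theorem}

The bound one would most like is $O(n+m\polylog\frac1\eps)$. Theorem~\ref{thm:main} attains it when $\lambda^*\ge1/\eps$, but we do not prove it for sparser graphs. With $\eps=n^{-3}$ it would solve DSG exactly in time $O(n+m\polylog n)$, which as far as we know is open. For sparse graphs and polynomially small $\eps$, the exact algorithm remains asymptotically faster than ours.

\subsection{Preliminaries}

\paragraph{Notation.} We write $\lambda^*(G)$ for the maximum density of $G$, which is $0$ if $G$ has no edges. The input graph is simple and has an edge. Logarithms are in base $2$, except for $\ln$. Theorem~\ref{thm:main} is stated for the real RAM: arithmetic, square roots, and drawing a uniform or exponential random variable take unit time. Theorem~\ref{thm:det} needs only rationals with $O(\log(n/\eps))$ bits.

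\paragraph{Assignments and Cores.} An \emph{assignment} $x$ splits each edge $e=uv$ into nonnegative \emph{shares} with $x_{e,u}+x_{e,v}=1$. The \emph{load} of a vertex is the sum of its shares. The loads in a set $S$ sum to at least $|E[S]|$, so the maximum load is at least $\lambda^*$. We start both algorithms with the following standard step \cite{mb,charikar}, as in \cite{gt}.

\begin{lemma}\label{lem:core}
In time $O(n+m)$ one can find a set of density $\lambda_0\ge\max\{\frac12,\frac{\lambda^*}2\}$, an integral assignment with loads at most $2\lambda_0$, and an induced subgraph that has maximum density $\lambda^*$ and at most $4m/\lambda^*$ vertices.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of minimum degree and assign its remaining edges to it. Let $\lambda_0$ be the largest density seen. Each load is at most the average degree at the time of deletion, hence at most $2\lambda_0$. The maximum load is at least $\max\{1,\lambda^*\}$. For the subgraph take the $\lambda_0$-core, the largest induced subgraph of minimum degree at least $\lambda_0$. It has at most $2m/\lambda_0$ vertices. It contains every densest subgraph, because those have minimum degree at least $\lambda^*$.
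\end{proof}

\section{Techniques and New Ideas}

We keep the outer strategy of \cite{gt}: either find a dense set, or discard many vertices while preserving almost all of a densest subgraph. We replace the flow computation that decides which vertices to discard.

\paragraph{Assignments from potentials.} Each vertex receives a potential in $(-1,1)$. An edge gives most of its mass to its lower endpoint, with a transition of width $\mu\approx\eps$. At equilibrium, a vertex has negative potential exactly when its load is below a threshold $\tau$. If $\lambda^*$ is noticeably larger than $\tau$, the portion of a densest subgraph below a given negative potential decays exponentially. This is an analogue of the growth argument in \cite{gt}, and it lets us discard the vertices of low potential.

\paragraph{Where the square root comes from.} The equilibrium is that of an electrical network in which an edge with voltage $s$ carries a current proportional to $\phi(s)=s/(\mu+|s|)$. Over a bounded range, the derivative of $\phi$ varies by a factor of order $\mu^{-2}$. Our analysis needs only the slope of the \emph{secant} from the current value of $s$ to its unknown equilibrium value. That slope lies in a known interval whose endpoints have ratio $O(1/\mu)$. We linearize each edge according to this interval and run Defazio's Point-SAGA iteration \cite{defazio}, a randomized form of Douglas--Rachford splitting. It halves the error after about $\mu^{-1/2}$ passes over the edges, and then we linearize again. The same square-root trade-off underlies the interior point method of Kathuria, Liu, and Sidford \cite{kls}, which uses $m^{1/3+o(1)}$ mixed-norm flow computations to reach relative error about $m^{-2/3}$.

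\paragraph{Trees whose stretch does not depend on $n$.} We precondition with a low-stretch spanning tree, as in the Laplacian solvers of \cite{kosz,ls}. In general such trees cost a factor $\log n$. Our network has a ground vertex adjacent to all others. If we draw the edge lengths at random, almost every vertex finds a short edge to the ground among its $\operatorname{poly}(1/\eps)$ nearest vertices. This replaces each $\log n$ by $\log\frac1\eps$. The random lengths also bring the total stretch down from about $m$ to about $n+\eps m$, which gives the gain on dense graphs.

\paragraph{The deterministic algorithm.} For Theorem~\ref{thm:det} we use push-relabel \cite{pushrelabel} and stop when the \emph{average} height reaches about $1/\eps$. At that point some level set is dense. Scaling \cite{gabow} keeps the number of pushes proportional to the sum of the heights.

\section{A Randomized Approximation Scheme with Square-Root Dependence on $1/\eps$}

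The algorithm is built from the following carving step.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $0<\eps\le\frac18$ and $\tau\ge\frac12$, and let $G$ be an $n$-vertex graph with $\lambda^*(G)\le2\tau$. There is an algorithm $\textsc{Carve}(G,\tau,\eps)$ with expected running time $O((\tau n+n\sqrt{\tau/\eps})\log^7\frac1\eps)$ that returns one of the following.
\begin{itemize}
\item A set of density at least $(1-\eps)\tau$.
\item A set $U$ with $|U|\le n/2$ such that, if $\lambda^*(G)\ge(1+2\eps)\tau$, then $\lambda^*(G[U])\ge(1-\eps^2)\lambda^*(G)$.
\end{itemize}
\end{lemma}

\subsection{Potential-Based Carving Framework}

Fix the input of Lemma~\ref{lem:main} and set
\[
J=\left\lceil2\log\tfrac1\eps\right\rceil,\qquad \mu=\frac{\eps}{200J},\qquad W=\tau n,\qquad \Lambda_v=\deg(v)+\tau,\qquad \phi(s)=\frac{s}{\mu+|s|}.
\]
Then $m,n\le2W$ and $\sum_v\Lambda_v\le5W$. The function $\phi$ is odd, increasing, and $(1/\mu)$-Lipschitz, with values in $(-1,1)$.

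A vector of \emph{potentials} $y\in\R^V$ defines an assignment in which the edge $uv$ gives the share $\frac12(1+\phi(y_u-y_v))$ to $v$. Let $\ell_y(v)$ be the resulting load. The edge $uv$ \emph{crosses} the level $\theta$ if $y_u<\theta\le y_v$, and its \emph{upper share} is then the share of $v$. With $t=y_v-y_u$, this share is $\frac{\mu}{2(\mu+t)}$, and the levels crossed form an interval of length $t$. Hence:

\begin{observation}\label{obs:cross}
The integral of the upper share of an edge, over the levels it crosses, is at most $\mu/2$.
\end{observation}

By Brouwer's theorem there is an \emph{equilibrium} $y^*\in[-1,1]^V$, that is, a solution of
\begin{equation}\label{eq:equil}
y^*_v=\phi(\sigma_v),\qquad\text{where }\ \sigma_v=\frac{\ell_{y^*}(v)-\tau}{\Lambda_v}\in[-1,1].
\end{equation}
Fix one, and let $\err(y)=\sum_v\Lambda_v|y_v-y^*_v|$. The next lemma is proved in Section~\ref{sec:solver}.

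\begin{lemma}\label{lem:solver}
In expected time $O((W+\sqrt{Wn/\mu})\log^6\frac1\mu)$ one can compute $y\in(-1,1)^V$ with $\E[\err(y)]\le\mu^6W/2$.
\end{lemma}

This guarantee holds only on average over the vertices, so it says nothing about a very small densest subgraph. Step 3 below repairs that.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Repeat the following trial until it returns a set.
\begin{enumerate}
\item Compute $y$ by Lemma~\ref{lem:solver}. For each $v$ with $\deg(v)>6\tau/\mu$, replace $y_v$ by $\max\{y_v,0\}$.
\item Draw $\theta$ uniformly from $[-\frac34,-\frac12]$. If $U_\theta=\{v:y_v\ge\theta\}$ is nonempty and has density at least $(1-\eps)\tau$, return it as the first outcome.
\item While some $v$ has $y_v<0$ and $\ell_y(v)>(1+\eps)\tau$, \emph{raise} $y_v$ by $\mu^3$. Abandon the trial if this would raise more than $\mu^4n$ distinct vertices.
\item If $U=\{v:y_v\ge-\frac12\}$ has at most $n/2$ vertices, return it as the second outcome.
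\end{enumerate}

\begin{claim}
A set $U$ returned in Step 4 has the required property.
\end{claim}
\begin{proof}
After Step 3, every vertex of negative potential has load at most $(1+\eps)\tau$. Let $S$ be a densest subgraph and suppose $\lambda^*(G)\ge(1+2\eps)\tau$. For $\theta\le0$, let $B_\theta=\{v\in S:y_v<\theta\}$, and let $\nu(\theta)$ count the edges of $E[S]$ with an endpoint in $B_\theta$. Since $S\setminus B_\theta$ is no denser than $S$, we have $\nu(\theta)\ge\lambda^*(G)|B_\theta|$. The shares that these edges give to $B_\theta$ therefore sum to at most
\[
(1+\eps)\tau|B_\theta|\le\frac{1+\eps}{1+2\eps}\,\nu(\theta)\le\left(1-\frac\eps2\right)\nu(\theta).
\]
So the edges of $E[S]$ that cross $\theta$ have total upper share at least $\frac\eps2\nu(\theta)$. Integrate over $\theta\in[a,a+\frac1{2J}]$, where $a+\frac1{2J}\le0$. Observation~\ref{obs:cross} gives
\[
\frac{\eps}{4J}\,\nu(a)\le\frac\mu2\,\nu\left(a+\frac1{2J}\right),\qquad\text{and hence}\qquad \nu(a)\le\frac12\,\nu\left(a+\frac1{2J}\right).
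\]
Applying this $J$ times yields $\nu(-\frac12)\le2^{-J}\nu(0)\le\eps^2|E[S]|$. Thus $S\cap U$ spans at least $(1-\eps^2)|E[S]|$ edges on at most $|S|$ vertices.
\end{proof}

\begin{claim}
Each trial returns a set with probability at least $\frac14$.
\end{claim}
\begin{proof}
At equilibrium every share is at least $\frac{\mu}{2(\mu+2)}\ge\mu/6$. A vertex of degree above $6\tau/\mu$ thus has $y^*_v>0$, so the replacement in Step 1 does not increase the error. Let $y$ denote the vector after Step 1. With probability at least $\frac12$ it satisfies $\err(y)\le\mu^6W$. Assume this, and write $\delta_v=|y_v-y^*_v|$. We use three estimates:
\begin{align}
\textstyle\sum_v|\ell_y(v)-\ell_{y^*}(v)|&\le\err(y)/\mu,\label{eq:e1}\\
\sigma_v&\ge-7\mu-8\delta_v&&\text{if }y_v\ge-\tfrac34,\label{eq:e2}\\
\sigma_v&\le2\delta_v&&\text{if }y_v<0.\label{eq:e3}
\end{align}
The first is the Lipschitz bound on $\phi$. For the second, either $y^*_v\ge-\frac78=\phi(-7\mu)$, or $\delta_v\ge\frac18$ and we use $\sigma_v\ge-1$. For the third, if $\sigma_v>0$ then $\delta_v\ge\phi(\sigma_v)\ge\sigma_v/2$.

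By Observation~\ref{obs:cross}, the edges crossing the random level $\theta$ have expected total upper share at most $2\mu m\le4\mu W$. With probability at least $\frac12$ the total is at most $8\mu W$. In that case \eqref{eq:e1} and \eqref{eq:e2} give
\[
|E[U_\theta]|\ge\sum_{v\in U_\theta}\ell_y(v)-8\mu W\ge\tau|U_\theta|-43\mu W-\left(8+\frac1\mu\right)\err(y)\ge\tau|U_\theta|-44\mu W.
\]
If $|U_\theta|\ge n/4$, its density is at least $(1-176\mu)\tau$ and Step 2 returns it. We may therefore assume that fewer than $n/4$ vertices have $y_v\ge-\frac12$.

Consider Step 3. A raised vertex has degree at most $6\tau/\mu$, so one raise lowers its load by at most $3\mu\tau\le\eps\tau/2$. No other load decreases. At any moment, therefore, the set $Z$ of vertices raised so far has all loads at least $(1+\frac\eps2)\tau$, and its total load is at most what it was before Step 3. All vertices of $Z$ started at negative potential, so \eqref{eq:e1} and \eqref{eq:e3} give
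\[
\frac{\eps\tau}2|Z|\le\sum_{v\in Z}(\ell_y(v)-\tau)\le\left(\frac1\mu+2\right)\err(y)\le2\mu^5\tau n.
\]
Hence $|Z|\le\mu^4n$. The trial is not abandoned, and $|U|\le n/4+\mu^4n\le n/2$.
\end{proof}

\paragraph{Running time.} In Step 3 we keep the violating vertices in a list. At most $\mu^4n$ vertices are raised, each at most $\lceil\mu^{-3}\rceil$ times, and one raise costs $O(\tau/\mu)$. So Steps 2--4 take time $O(W)$. The expected number of trials is at most $4$, and Lemma~\ref{lem:solver} gives the stated bound.
\end{proof}

\subsection{Computing the Equilibrium}\label{sec:solver}

\paragraph{The network.} Obtain $H$ from $G$ by adding a \emph{ground} vertex $z$ and a \emph{ground edge} $vz$ for each $v\in V$. Orient the edges of $G$ arbitrarily. Define $b_e\in\R^V$ by $b_{uv}=\mathbf1_u-\mathbf1_v$ and $b_{vz}=\mathbf1_v$. Each edge of $H$ has a real \emph{state} $s_e$, which determines its voltage $t_e$ and its current $f_e$:
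\[
(t_e,f_e)=\left(s_e,\tfrac12\phi(s_e)\right)\ \text{ for }e\in E,\qquad (t_e,f_e)=\left(\phi(s_e),\Lambda_vs_e\right)\ \text{ for }e=vz.
\]
The equilibrium corresponds to the states $s^*_{uv}=y^*_u-y^*_v$ and $s^*_{vz}=\sigma_v$, all in $[-2,2]$. With $\chi_v=\deg(v)/2-\tau$, equation \eqref{eq:equil} gives Kirchhoff's laws
\begin{equation}\label{eq:kirchhoff}
t^*_e=b_e^\top y^*\ \text{ for all }e,\qquad \sum_ef^*_eb_e=\chi.
\end{equation}
A bar denotes the deviation from equilibrium, as in $\bar t_e=t_e-t^*_e$ and $\bar y=y-y^*$. We measure progress by
\[
D=\sum_eD_e,\qquad D_e=\bar t_e\bar f_e\ge0.
\]
Given the current states, define the weights
\begin{equation}\label{eq:weights}
c_e=\frac{\mu^2}{2(\mu+|s_e|)}\ \text{ for }e\in E,\qquad c_e=\mu\Lambda_v(\mu+|s_e|)\ \text{ for }e=vz.
\end{equation}

\begin{lemma}\label{lem:secant}
Every edge of $H$ satisfies $c_e\bar t_e^{\,2}\le3\mu D_e$ and $\bar f_e^{\,2}/c_e\le3D_e/\mu^2$.
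\end{lemma}
\begin{proof}
Assume $s_e\ne s^*_e$, and put $a=|s_e|$ and $b=|s^*_e|\le2$. The slope of the secant of $\phi$ between $s_e$ and $s^*_e$ equals
\[
\frac{\mu+\eta}{(\mu+a)(\mu+b)},
\]
where $\eta=2ab/(a+b)$ if the two points have opposite signs, and $\eta=0$ otherwise. Since $0\le\eta\le2b$, the slope lies between $\frac{\mu}{3(\mu+a)}$ and $\frac2{\mu+a}$. For both kinds of edges it follows that $c_e/(3\mu)\le\bar f_e/\bar t_e\le3c_e/\mu^2$.
\end{proof}

Our preconditioner is given by the next lemma, which is proved in Appendix~\ref{app:tree}.

\begin{lemma}\label{lem:tree}
Let $\kappa\ge16$ be an integer. Suppose that $1/\kappa\le c_e\le1$ for $e\in E$, and that $c_{vz}\ge\max\{1,\deg(v)\}/\kappa$ for $v\in V$. Let $C=\sum_ec_e$. In time $O((n+m)\log^2\kappa)$ one can sample edge lengths $r_e\in\{1,\dots,\kappa\}$ and a spanning tree $T$ of $H$ with the following properties. Write $L_T=\sum_{e\in T}b_eb_e^\top/r_e$, so that $R_e=b_e^\top L_T^{-1}b_e$ is the distance in $T$ between the endpoints of $e$.
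\begin{enumerate}
\item[(a)] $\E[1/r_e]\le(2+\ln\kappa)c_e$ for every edge $e$.
\item[(b)] $R_e\le4\kappa$ for every edge $e$, and $\E\sum_ec_eR_e=O((n+C)\log^4\kappa)$.
\item[(c)] One can maintain a vector $q\in\R^V$, initially zero, under the operations of adding a number to $q_v$ and of evaluating $(L_T^{-1}q)_v$. An operation takes time $O(\log^2\kappa)$ if $v$ is \emph{safe}, and $O(\kappa)$ otherwise. Each vertex is unsafe with probability at most $e^{-\kappa}$, and all edges at an unsafe vertex have $c_e\le1$.
\end{enumerate}
\end{lemma}

Put $\kappa=\lceil6/\mu^2\rceil$. When all states lie in $[-2,2]$, we have $c_e\in[\mu^2/6,\mu/2]$ for $e\in E$ and $c_{vz}\in[\mu^2\Lambda_v,3\mu\Lambda_v]$. So Lemma~\ref{lem:tree} applies to the weights \eqref{eq:weights}, with $C\le16\mu W$.

\paragraph{Description of one round.} A round replaces the states by new ones as follows.
\begin{enumerate}
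\item Clip each $s_e$ to $[-2,2]$. This does not increase $D$. Compute the weights \eqref{eq:weights}, which stay fixed during the round, and sample $T$ by Lemma~\ref{lem:tree}.
\item Set
\[
w_e=1+\sqrt{c_eR_e/\mu},\qquad Q=\sum_ew_e,\qquad p_e=\frac{w_e}Q,\qquad \gamma=\frac\mu Q,\qquad P=\gamma L_T^{-1}.
\]
Let $y$ be the unique vector with $b_e^\top y=t_e$ for all $e\in T$.
\item Let $N=\lceil(11+3\ln\kappa)Q\rceil$, and perform a number of \emph{steps} drawn uniformly from $\{0,\dots,N-1\}$. In a step, draw an edge $e$ with probability $p_e$. With $g=\sum_{e'}f_{e'}b_{e'}-\chi$, replace $s_e$ and $y$ by the solution $s_e^+,y^+$ of
\begin{equation}\label{eq:step}
y^+=y-P\left(g+\frac{f^+_e-f_e}{p_e}\,b_e\right),\qquad t^+_e=b_e^\top y^+.
\end{equation}
\end{enumerate}
Eliminating $y^+$ from \eqref{eq:step} leaves
\[
t^+_e+\frac{\gamma R_e}{p_e}f^+_e=b_e^\top(y-Pg)+\frac{\gamma R_e}{p_e}f_e.
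\]
The left side is an odd increasing bijection of $\R$ in the variable $s^+_e$. So the solution is unique, its sign is that of the right side, and it is found from a quadratic equation.

\begin{claim}\label{clm:halve}
A round reduces $D$ by a factor of at least $2$ in expectation.
\end{claim}
\begin{proof}
Fix $T$ and write $\|x\|^2=x^\top P^{-1}x$. Adapting the analysis of Point-SAGA \cite{defazio}, consider
\[
\Psi=\|\bar y\|^2+\sum_e\left(\frac{\gamma R_e}{p_e^2}\bar f_e^{\,2}+\frac2{p_e}D_e\right)\ge0.
\]
By \eqref{eq:kirchhoff} we have $g=\sum_e\bar f_eb_e$, and \eqref{eq:step} can be rewritten as
\[
\bar y^++\frac{\bar f^+_e}{p_e}Pb_e=\bar y+P\left(\frac{\bar f_e}{p_e}b_e-g\right).
\]
Since $b_e^\top\bar y^+=\bar t^+_e$, the squared norm of the left side is
\[
\|\bar y^+\|^2+\frac2{p_e}D^+_e+\frac{\gamma R_e}{p_e^2}(\bar f^+_e)^2.
\]
On the right side, the random vector $\bar f_eb_e/p_e$ has mean $g$. A variance is at most the second moment, so the expected squared norm is at most $\|\bar y\|^2+\E_e[\gamma R_e\bar f_e^{\,2}/p_e^2]$. Only the state of $e$ changes in the step. Therefore
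\[
\E_e[\Psi^+]\le\Psi-\E_e[2D_e/p_e]=\Psi-2D.
\]
Summing over $N$ steps shows that, given $T$, the expected final value of $D$ is at most $\Psi_0/(2N)$, where $\Psi_0$ is the initial value of $\Psi$.

Now let all quantities refer to the start of Step 3. The choice of $y$ gives $\|\bar y\|^2=\frac Q\mu\sum_{e\in T}\bar t_e^{\,2}/r_e$. Also $\gamma R_e/p_e^2\le\mu^2Q/c_e$ and $1/p_e\le Q$. Lemma~\ref{lem:tree}(a) and Lemma~\ref{lem:secant} now yield
\[
\E_T\left[\frac{\Psi_0}Q\right]\le\frac{2+\ln\kappa}\mu\sum_ec_e\bar t_e^{\,2}+\mu^2\sum_e\frac{\bar f_e^{\,2}}{c_e}+2D\le(11+3\ln\kappa)D.
\]
The claim follows from the choice of $N$.
\end{proof}

\begin{claim}\label{clm:time}
A round takes expected time $O((W+\sqrt{Wn/\mu})\log^5\kappa)$.
\end{claim}
\begin{proof}
We store $y$ implicitly. After $k$ steps, $y=y^{0}-P(kg+q)$, where $y^0$ is the initial vector and $q$ is initially zero. If the next step changes $f_e$ by $\alpha$, we add $\alpha b_e$ to $g$ and $\alpha(1/p_e-k-1)b_e$ to $q$. Keep $g$ and $q$ in two copies of the structure of Lemma~\ref{lem:tree}(c). A step then needs $O(1)$ operations at the endpoints of $e$. Computing the values $R_e$ and initializing $g$ need $O(1)$ operations per edge. Edges are drawn in constant time by the alias method.

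Given $T$, the edge $e$ is drawn $O(w_e\log\kappa)$ times in expectation. Operations at safe vertices thus cost $O(\E[Q]\log^3\kappa)$ in total. By the Cauchy--Schwarz and Jensen inequalities and Lemma~\ref{lem:tree}(b),
\[
\E[Q]\le n+m+\sqrt{\frac{n+m}\mu\,\E\sum_ec_eR_e}=O\left(\left(W+\sqrt{Wn/\mu}\right)\log^2\kappa\right).
\]
An edge at an unsafe vertex has $w_e=O(\kappa)$. So operations at unsafe vertices cost $O((n+m)e^{-\kappa}\kappa^2\log\kappa)=O(W)$ in expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Start with all states zero, so that $D\le m+\sum_v\Lambda_v\le7W$. After $O(\log\frac1\mu)$ rounds, Claim~\ref{clm:halve} gives $\E[D]\le\mu^{13}W/20$. Output $y_v=\phi(s_{vz})$. The Lipschitz bound gives $D_{vz}\ge\mu\Lambda_v(y_v-y^*_v)^2$. Hence $\E[\err(y)]\le\sqrt{5W\,\E[D]/\mu}\le\mu^6W/2$. Claim~\ref{clm:time} gives the running time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

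We obtain the ratio $1-6\eps$ for $\eps\le\frac18$, which suffices after rescaling $\eps$. Let $G_0$ be the subgraph from Lemma~\ref{lem:core}. It has $n_0\le4m/\lambda^*$ vertices.

\paragraph{Testing a threshold.} Let $\tau\in[\lambda_0,2\lambda_0]$, so that $\lambda^*\le2\tau$. For $i=1,\dots,J$, call $\textsc{Carve}(G_{i-1},\tau,\eps)$. If the first outcome occurs, stop. Otherwise let $G_i=G_{i-1}[U]$, and stop if it is empty. At the end run the algorithm of Theorem~\ref{thm:det} on $G_J$. The test \emph{succeeds} if it finds a set of density at least $(1-\eps)\tau$.

\begin{claim}
The test succeeds whenever $\lambda^*\ge(1+4\eps)\tau$. Its expected running time is $O((m+m/\sqrt{\eps\lambda^*})\log^7\frac1\eps)$.
\end{claim}
\begin{proof}
Suppose that $\lambda^*\ge(1+4\eps)\tau$ and that the first outcome never occurs. Since $J\eps\le1$, induction and Lemma~\ref{lem:main} give
\[
\lambda^*(G_i)\ge(1-\eps^2)^i\lambda^*\ge(1-\eps)\lambda^*\ge(1+2\eps)\tau\qquad\text{for all }i\le J.
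\]
So the last call finds a set of density at least $(1-\eps)\tau$.

The graph $G_i$ has at most $2^{-i}n_0$ vertices, so the costs of the calls to \textsc{Carve} form a geometric series. Its sum is as claimed because $\tau=\Theta(\lambda^*)$. The graph $G_J$ has at most $\eps^2n_0$ vertices and $\lambda^*\eps^2n_0$ edges, so the last call costs $O(m)$.
\end{proof}

\paragraph{Finding the threshold.} Maintain an interval $[a,b]$, initially $[\lambda_0,2\lambda_0]$, such that we hold a set of density at least $(1-\eps)a$ and $\lambda^*\le(1+4\eps)b$. Test the midpoint. Move $a$ to it if the test succeeds, and move $b$ to it otherwise. After $\lceil\log\frac1\eps\rceil$ tests we have $b\le(1+\eps)a$. Our set then has density at least
\[
\frac{1-\eps}{(1+\eps)(1+4\eps)}\,\lambda^*\ge(1-6\eps)\lambda^*.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{A Deterministic $O(n+m/\eps)$ Time Approximation Scheme}

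This section is independent of the previous one. The use of level sets to find a dense subgraph follows \cite{kowalik,cqt}. The saving comes from the stopping rule and from the accounting of the work.

\begin{lemma}\label{lem:push}
Let $0<\delta<1$, let $1/q$ be a positive integer, and let $A\ge0$ and $\tau>0$. Suppose we are given an assignment whose shares are multiples of $q$ and whose loads are at most $\tau+Aq$. In time $O((\lambda^*+A+1)n/\delta)$ one can find either an assignment whose shares are multiples of $q$ and whose loads are at most $\tau$, or a set of density at least $(1-\delta)(\tau-q)$.
\end{lemma}
\begin{proof}
Give each vertex a height $h(v)$, initially $0$. A vertex is \emph{active} if its load exceeds $\tau$. An edge $e=uv$ is \emph{admissible} for $v$ if $x_{e,v}>0$ and $h(v)=h(u)+1$.

While there is an active vertex, start a \emph{walk} there. As long as the current vertex $v$ is active, do the following. If some edge $uv$ is admissible for $v$, \emph{push} $q$ units of its share from $v$ to $u$ and move to $u$. Otherwise \emph{relabel} $v$ by increasing $h(v)$ by one. Halt as soon as $\sum_vh(v)\ge n/\delta$. Two invariants are preserved:
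\begin{enumerate}
\item[(i)] if $e=uv$ and $x_{e,v}>0$, then $h(u)\ge h(v)-1$;
\item[(ii)] every vertex of positive height has load greater than $\tau-q$.
\end{enumerate}
Let $V_i$ be the set of vertices whose final height is at least $i$.

If no active vertex remains, return the assignment. Otherwise $\sum_{i\ge1}|V_i|\ge n/\delta>\sum_{i\ge1}(1-\delta)^in$, so some $i\ge1$ has $|V_i|\ge(1-\delta)|V_{i-1}|>0$. By (i), all the load of $V_i$ comes from edges inside $V_{i-1}$. By (ii), $|E[V_{i-1}]|\ge(\tau-q)|V_i|$. So we can return $V_{i-1}$.

\paragraph{Running time.} A completed walk lowers the load of its start by $q$, leaves its end inactive, and changes no other load. So each vertex starts at most $A+1$ walks. The number of pushes in a walk is at most the height of its start plus the number of relabels during the walk. There are thus at most $(A+2)\sum_vh(v)$ pushes.

Each vertex keeps a linked list of the edges in which it has a positive share. When $v$ is relabeled to height $i$, scan this list to collect its admissible edges. Discard each of them once it is found to be inadmissible. This suffices because no edge becomes admissible for $v$ before the next relabel of $v$: heights only increase, (i) holds, and pushes go downward. By (i), the scanned edges lie in $E[V_{i-1}]$. All scans together therefore examine at most
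\[
2\sum_{i\ge0}|E[V_i]|\le2\lambda^*\sum_{i\ge0}|V_i|=O(\lambda^*n/\delta)
\]
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:core} we may assume that $\lambda^*n=O(m)$. Maintain numbers $a<b$, a set of density at least $a$, and an assignment with loads at most $b$. Initially $a=\lambda_0$ and $b=2\lambda_0$. While $g=b-a$ exceeds $\eps\lambda_0$, apply Lemma~\ref{lem:push} with
\[
\tau=a+\frac g2,\qquad \delta=\frac g{16\lambda_0},\qquad A=16\lambda_0,
\]
and with $q$ the power of two in $(\delta/2,\delta]$. The values of $q$ never increase, so the current shares are multiples of $q$. Also $b-\tau\le Aq$.

If we obtain an assignment, keep it and decrease $b$ by $g/4$. Otherwise we obtain a set of density at least $\tau-\delta\tau-q\ge a+g/4$. Keep this set and the old assignment, and increase $a$ by $g/4$.

An iteration costs $O(m\lambda_0/g)$ and multiplies $g$ by $\frac34$, so the total cost is $O(m/\eps)$. At the end, $a\ge b-\eps\lambda_0\ge(1-\eps)\lambda^*$.
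\end{proof}

\appendix
\section{Low-Stretch Trees in Grounded Networks}\label{app:tree}

This appendix proves Lemma~\ref{lem:tree}. We use the star decomposition of Elkin, Emek, Spielman, and Teng \cite{eest} with the exponential shifts of Miller, Peng, and Xu \cite{mpx}, a combination used by Becker, Emek, Ghaffari, and Lenzen \cite{begl}. Shortest paths in random graphs were related to effective resistances in \cite{lpp,kp}. What we add is an analysis in which every logarithm is $\log\kappa$.

\subsection{Random Lengths}

Independently for each edge, let $r_e$ be the index of the first success in trials with success probability $\min\{1,c_e\}$, truncated at $\kappa$. This can be sampled in time $O(\log\kappa)$. Then $\E[1/r_e]\le\sum_{j<\kappa}c_e/j+1/\kappa\le(2+\ln\kappa)c_e$, which is (a).

Let $\dist$ denote distance in $H$ under these lengths. Put $h(v)=\dist(v,z)\le\kappa$ and
\[
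K(v)=\{w\in V:\dist(v,w)<h(v)/2\}.
\]
Call $v\in V$ a \emph{root} if $r_{vz}=1$, \emph{light} if $c_{vz}<1$, and \emph{crowded} if $|K(v)|>\kappa^3$. A vertex that is not a root is light, and a light vertex has degree less than $\kappa$. Roots are not crowded, and we regard $z$ as not crowded.

Let $\Gamma(v)$ be the set of vertices reachable from $v$ by a path in $G$ that has at most $2\kappa$ edges and only light vertices. This set is not random, and it has size at most $\kappa^{2\kappa+1}$. Call $v$ \emph{safe} if $\Gamma(v)$ contains no crowded vertex, and regard $z$ as safe. Safe vertices are not crowded. Unsafe vertices are light, so their edges have $c_e\le1$.

\begin{claim}\label{clm:safe}
Each vertex is unsafe with probability at most $e^{-\kappa}$.
\end{claim}
\begin{proof}
If $w\in K(v)\setminus\{v\}$, then $h(w)>h(v)/2>1$, so $w$ is not a root. Moreover, shortest paths from $v$ to $w$ avoid $z$. Condition on the lengths of the edges of $G$. If $v$ is crowded, none of the $\kappa^3$ other vertices nearest to it in $G$ is a root, with ties broken in a fixed order. This has probability at most $(1-1/\kappa)^{\kappa^3}\le e^{-\kappa^2}$. A union bound finishes the proof, since $\kappa^{2\kappa+1}e^{-\kappa^2}\le e^{-\kappa}$ for $\kappa\ge16$.
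\end{proof}

\begin{claim}\label{clm:fpp}
For every fixed vertex set $S$ containing $z$,
\[
\E\sum_{e=uv}c_e\,|\dist(u,S)-\dist(v,S)|\le n+C.
\]
\end{claim}
\begin{proof}
Let $t(v)=\dist(v,S)$. Reveal the lengths by growing outward from $S$: once an endpoint of an edge is reached, the edge performs one of its trials per time step. Fix $v\notin S$. If $v$ has not been reached before time $j$, let $a_j$ be the sum of $\min\{1,c_{uv}\}$ over its neighbors $u$ with $t(u)<j$. Given the past, $v$ is reached at time $j$ with some probability $\pi_j\ge1-e^{-a_j}$. Thus
\[
a_j(1-\pi_j)\le a_je^{-a_j}\le1-e^{-a_j}\le\pi_j.
\]
Summing over $j$ gives $\E\sum_{j<t(v)}a_j\le1$. The sum inside the expectation equals $\sum_uc_{uv}\max\{0,t(v)-t(u)-1\}$, because edges with $c_e>1$ have length one and contribute nothing. Now sum over $v$.
\end{proof}

\begin{claim}\label{clm:bourgain}
Summing over the edges $e=uv$ of $H$ with both endpoints safe, we have $\E\sum c_e\dist(u,v)=O((n+C)\log\kappa)$.
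\end{claim}
\begin{proof}
We follow Bourgain's embedding argument \cite{bourgain}. Let $k=\lceil3\log\kappa\rceil+1$ and $S_0=\{z\}$. For $1\le j\le k$, let $S_j$ contain $z$ and each vertex of $V$ independently with probability $2^{-j}$. By Claim~\ref{clm:fpp}, it suffices to show that for fixed lengths and safe $u,v$,
\[
d:=\dist(u,v)\le66\sum_{j=0}^k\E_{S_j}|\dist(u,S_j)-\dist(v,S_j)|.
\]
If $|h(u)-h(v)|\ge d/4$, the term $j=0$ suffices. Otherwise $h(u),h(v)>3d/8$, because $h(u)+h(v)\ge d$. The closed balls of radius $d/6$ around $u$ and $v$ are then disjoint and lie in $K(u)$ and $K(v)$, respectively.

Let $\rho_j$ be the least radius at which the closed balls around $u$ and $v$ both have at least $2^j$ vertices, or $d/6$ if that is smaller. Then $\rho_0=0$ and $\rho_k=d/6$. Suppose $\rho_j>\rho_{j-1}$. One of the two open balls of radius $\rho_j$ has fewer than $2^j$ vertices. The closed ball of radius $\rho_{j-1}$ around the other endpoint has at least $2^{j-1}$. The set $S_j$ misses the first ball and hits the second with probability at least $\frac14(1-e^{-1/2})\ge\frac1{11}$. So the $j$th term is at least $(\rho_j-\rho_{j-1})/11$, and the sum telescopes.
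\end{proof}

\subsection{Building the Tree}

Fix the lengths, and let $I=\lceil20\ln\kappa\rceil$ and $\beta=1/(2I)<0.01$. The recursive construction receives an induced subgraph $X$, a center $x$, and a bound $\Delta$ on the distances $h_X(v)$ from $x$ within $X$. The first call is $(H,z,\kappa)$. Unless $X=\{x\}$, proceed as follows.
\begin{enumerate}
\item Draw $\rho$ uniformly from $[0.9\Delta,0.95\Delta]$ and let $X_0=\{v:h_X(v)\le\rho\}$. Fix a shortest-path tree of $X$ from $x$. A \emph{portal} is a vertex outside $X_0$ whose parent lies in $X_0$.
\item For each portal $p$, draw an independent exponential variable $\xi_p$ with mean $\beta\Delta/(4\ln\kappa)$. Put each $v\notin X_0$ in the \emph{part} $X_p$ of the portal that minimizes
\[
a_p(v)=h_X(p)+\dist_{X\setminus X_0}(p,v)-\min\{\xi_p,\beta\Delta\},
\]
breaking ties by a fixed order of the portals.
\item Recurse on $X_0$ with center $x$ and on each nonempty $X_p$ with center $p$, all with bound $0.95\Delta$. Join the resulting trees by the edges from these portals to their parents.
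\end{enumerate}

A shortest path from $x$ to $v\notin X_0$ shows that $\min_pa_p(v)\le h_X(v)$. So the portal chosen by $v$ is one of its \emph{candidates}, the portals $p$ with
\begin{equation}\label{eq:cand}
h_X(p)+\dist_{X\setminus X_0}(p,v)\le h_X(v)+\beta\Delta.
\end{equation}
Candidates are within distance $0.11\Delta$ of $v$. If $v\in X_p$, then every vertex on a shortest $p$--$v$ path in $X\setminus X_0$ also chooses $p$. Hence a nonempty $X_p$ contains $p$, preserves distances from $p$ in $X\setminus X_0$, and has radius at most $0.11\Delta$. The recursive calls are therefore valid. There are at most $I$ levels, since $0.95^I\kappa<1$.

A level needs two runs of Dijkstra's algorithm in each subgraph, with keys of size $O(\kappa)$. All lengths are at least one, so keys with the same integer part can be processed in any order. Keeping the nonempty integer buckets in a balanced search tree costs $O(\log\kappa)$ per operation. The construction thus takes time $O((n+m)\log^2\kappa)$.

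\paragraph{Depth.} Vertices of $X_0$ keep their distance from $x$. For $v\in X_p$, the route from $x$ to the parent of $p$, then to $p$, and then to $v$ inside $X_p$ has length at most $(1+\beta/0.9)h_X(v)$, by \eqref{eq:cand}. By induction, the tree built for $X$ satisfies
\begin{equation}\label{eq:depth}
\dist_T(x,v)\le(1+\beta/0.9)^Ih_X(v)<2h_X(v)\qquad\text{for }v\ne x.
\end{equation}
In particular $R_e\le4\kappa$, and every root is a child of $z$.

\paragraph{Outer parts.} Call a part \emph{outer} if it is created by a call with center $z$. In such a call $h_X=h$, and each $v\notin X_0$ has $h(v)/2>0.45\Delta$. So $K(v)$ contains all candidates of $v$, and also the outer part of $v$, whose diameter is at most $0.22\Delta$. Every call with another center takes place inside an outer part. Therefore, in every call, a vertex that is not crowded has at most $\kappa^3$ candidates.

\begin{claim}\label{clm:stretch}
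For fixed lengths, if neither endpoint of $e=uv$ is crowded, then $\E[R_e]=O(r_e\log^3\kappa)$.
\end{claim}
\begin{proof}
Consider a call whose graph contains $u$ and $v$. Step 1 separates them with probability at most $20r_e/\Delta$. Suppose both lie outside $X_0$. Together they have at most $2\kappa^3$ candidates, and this set does not depend on the $\xi_p$. Some candidate has $\xi_p>\beta\Delta$ with probability at most $2\kappa^3\cdot\kappa^{-4}\le2r_e/\Delta$.

If no candidate does, and $u$ and $v$ choose different portals, then the two smallest values $a_p(v)$ among the candidates differ by at most $2r_e$. For untruncated variables this has probability at most $2r_e\cdot4\ln\kappa/(\beta\Delta)$. Indeed, condition on which value is smallest and on all the other $\xi_p$. By memorylessness, the winning margin is stochastically at least an exponential variable with the same mean \cite{mpx}.

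So the call separates $u$ and $v$ with probability $O(r_e\log^2\kappa/\Delta)$. If it does, then $R_e\le4\Delta$ by \eqref{eq:depth}. Sum over the $I$ levels.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}(b)]
Let $e=uv$ have safe endpoints, and take a shortest $u$--$v$ path. It has at most $\kappa$ edges. If two or more of its vertices are roots or $z$, replace the portion between the first and last of them by the route through $z$, which has length at most $2$. The new path has length at most $2\dist(u,v)$. Each of its vertices is a root, is $z$, or lies in $\Gamma(u)\cup\Gamma(v)$, so none is crowded.

By Claim~\ref{clm:stretch} and the triangle inequality, the expectation of $R_e$ given the lengths is $O(\dist(u,v)\log^3\kappa)$. By Claim~\ref{clm:bourgain}, these edges contribute $O((n+C)\log^4\kappa)$ to $\E\sum_ec_eR_e$. By Claim~\ref{clm:safe}, the remaining edges contribute at most $2e^{-\kappa}\cdot4\kappa C=O(C)$.
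\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}(c)]
Represent $q$ by the flow on $T$ that sends $q_v$ units from each $v$ to $z$. An update adds flow along the path from $v$ to $z$. The value $(L_T^{-1}q)_v$ is the sum of length times flow along that path. On a rooted tree with $k\ge2$ vertices, both operations take time $O(\log k)$ after $O(k\log k)$ preprocessing \cite[Section~5]{kosz}.

The trees of the outer parts, each with the edge above its portal, partition the edges of $T$. The path from $v$ to $z$ meets at most $I$ of these trees, each in a path that ends at its top. Use the structure of \cite{kosz} for outer parts with at most $\kappa^3$ vertices, and traverse larger parts edge by edge. By \eqref{eq:depth} the whole path has fewer than $2\kappa$ edges, so every operation takes time $O(\kappa)$.

A root can appear on this path only as the child of $z$. So each vertex of the path other than $z$ is a root or lies in $\Gamma(v)$. If $v$ is safe, none of them is crowded. Every outer part on the path then has at most $\kappa^3$ vertices, and the operation takes time $O(I\log\kappa)=O(\log^2\kappa)$.
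\end{proof}

\end{document}
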